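\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Theorem}

\begin{document}

\title[Maximal quantum symmetries of spheres]{Maximal quantum symmetries of liberated and twisted spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Banica computed the quantum isometry groups of the 10 liberated and twisted spheres, among the actions which are linear in the coordinates. We consider here arbitrary actions. We prove that a compact quantum group which acts on one of these spheres, and contains the standard one, must act linearly on the coordinates and their adjoints. In the 5 real cases the standard quantum group is therefore a maximal compact quantum transformation group. In the 5 complex cases it has a biggest extension, which we compute, and which is the quantum isometry group of the associated spectral triple.
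\end{abstract}

\maketitle

\section*{Introduction}

The free and half-liberated analogues of the real sphere were constructed by Banica and Goswami in \cite{bgo}. In \cite{ba2} Banica added their complex and twisted versions, and obtained 10 spheres $S$, each with a standard action of a compact quantum group $K$. The main result there, \cite[Theorem 5.7]{ba2}, states that $K$ is the biggest compact quantum group acting on $S$ among those which leave $span(z_i)$ invariant, $z_1,\ldots,z_N$ being the coordinates.

Such computations were later made for many other spheres, see for instance \cite{ba3}, \cite{bbi}, \cite{swa}, with linearity kept as an assumption. There is also a spectral version, in \cite{bgo} and \cite[Theorem 6.7]{ba2}. It covers the 5 real spheres, and uses an operator having $span(z_i)$ as an eigenspace, so that linearity is again built in. The complex case was left open in \cite{ba2}.

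We ask what remains true when linearity is not assumed. One cannot hope for a biggest quantum group, because an action can be conjugated by any automorphism of $C(S)$, see Proposition 6.1. The meaningful question is whether the standard action can be enlarged, and we answer it for all 10 spheres.

\begin{maintheorem}
Let $N\geq2$, and let $G$ be a compact quantum group acting faithfully on $S$, and containing $K$ with its standard action. Then $G$ leaves $span(z_i,z_i^*)$ invariant, and we have $G\subset\widetilde K$, where $\widetilde K$ acts on $S$ and is given by the following tables:
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
S&S^{N-1}_\mathbb R&S^{N-1}_{\mathbb R,*}&S^{N-1}_{\mathbb R,+}&\bar S^{N-1}_{\mathbb R,*}&\bar S^{N-1}_\mathbb R\\
\hline
K=\widetilde K&O_N&O_N^*&O_N^+&\bar O_N^*&\bar O_N
\end{array}$$
$$\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccccc}
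S&S^{N-1}_\mathbb C&S^{N-1}_{\mathbb C,**}&S^{N-1}_{\mathbb C,+}&\bar S^{N-1}_{\mathbb C,**}&\bar S^{N-1}_\mathbb C\\
\hline
K&U_N&U_N^{**}&U_N^+&\bar U_N^{**}&\bar U_N\\
\widetilde K&O_{2N}&U_N^{**}\rtimes\mathbb Z_2&U_N^+\rtimes\mathbb Z_2&\bar U_N^{**}\rtimes\mathbb Z_2&\bar O_{N,2}
\end{array}$$
Here $\mathbb Z_2$ acts by $z_i\to z_i^*$, and $\bar O_{N,2}$ is a twist of $O_{2N}$.
\end{maintheorem}

No smoothness is required from the action. We deduce in Theorem 5.2 that:
\begin{enumerate}
\item For trace-preserving actions, $span(z_i)$ can be replaced in \cite[Theorem 5.7]{ba2} by any finite dimensional $K$-invariant generating subspace. The bound is then $G\subset\widetilde K$.

\item Every $K$-invariant operator with compact resolvent has its quantum isometry group between $K$ and $\widetilde K$. In the real case this group is thus always $K$.

\item For the spectral triples of \cite{ba2} the quantum isometry group is $\widetilde K$. This settles the complex case.
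\end{enumerate}

The proof consists in averaging a Laplacian over $G$, and in showing that the average has no jump part. This strategy comes from the work of Goswami and Joardar \cite{gjo} and of Goswami \cite{gos} on smooth actions on classical manifolds. For the two classical spheres our theorem can also be obtained from \cite{gos} and from the theory of transitive actions on spheres \cite{msa}, and we claim no novelty there. The eigenvalues that we use are, in the untwisted real case, the drift terms in the L\'evy--Khintchine formula of Das, Franz and Wang \cite{dfw}. We handle them with cocycles, in the manner of Sch\"urmann \cite{sch}. The free complex sphere is the hardest case, and needs a second derivation, modelled on the cocycle of a group acting on a tree.

We do not classify the actions which preserve the polynomial algebra but are unrelated to $K$. On $\bar S^{N-1}_\mathbb R$ such an action can be nonlinear, and for the other 9 spheres we leave the question undecided.

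The paper is organized as follows: sections 1-2 reduce the problem to a question about partitions of the set of spherical harmonics, sections 3-4 solve this question, section 5 contains the main results, and section 6 discusses their sharpness.

\medskip

\noindent {\bf Formalism and notations.} We fix $N\geq2$. The free complex sphere is defined by $\sum_iz_iz_i^*=\sum_iz_i^*z_i=1$, and in the real case one adds $z_i=z_i^*$. The classical and half-liberated spheres are obtained by imposing $ab=ba$, respectively $abc=cba$, to the variables $z_i,z_i^*$. Let $\tau_{ij}=1$ if $i=j$, and $\tau_{ij}=-1$ otherwise. In the twisted case these relations receive the signs $\tau_{ij}$, respectively $\tau_{ij}\tau_{ik}\tau_{jk}$, where $i,j,k$ are the indices of $a,b,c$. The quantum group $K$ is defined inside $O_N^+$ or $U_N^+$ by the same relations on the variables $u_{ij},u_{ij}^*$, with the sign of the row indices multiplied by that of the column indices. It acts by $z_i\to\sum_ju_{ij}\otimes z_j$, and its Hopf $*$-algebra is denoted $\mathcal O(K)$.

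As in \cite[section 6]{ba2}, $C(S)$ is the GNS completion for the unique invariant trace $tr$. The dense $*$-subalgebra $A$ generated by the coordinates is then identified with a subalgebra of $\mathcal O(K)$, via $z_i=u_{i1}$, and $tr$ is the Haar state. We set $\langle a,b\rangle=tr(ab^*)$. We let $V=span(z_i,z_i^*)$, and we denote by $H_k$ the span of the products of at most $k$ elements of $V$.

\section{Spherical harmonics}

In this section $S$ is one of the 6 untwisted spheres. Let $V_\circ=span(z_i)$ and $V_\bullet=span(z_i^*)$. For a word $\alpha$ in the letters $\circ,\bullet$, let $V_\alpha$ be the corresponding tensor product. By \cite[Theorem 4.7]{ba2}, the $K$-intertwiners $V_\alpha\to V_\beta$ are spanned by the Brauer maps $T_\pi$. The pairings $\pi$ are arbitrary in the classical case, and noncrossing in the free case. In the half-liberated case their strings join legs of opposite parity, the legs being numbered cyclically. In the complex case they must also match the colors.

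For $\alpha$ of length $|\alpha|=k$, let $p_\alpha:V_\alpha\to H_k\ominus H_{k-1}$ be the multiplication followed by the orthogonal projection, and let $E_\alpha$ be its image.

\begin{proposition}
The nonzero spaces $E_\alpha$ are irreducible, and any two of them are either equal or inequivalent.
\end{proposition}

\begin{proof}
Let $s_\alpha:E_\alpha\to(\ker p_\alpha)^\perp$ be the inverse of $p_\alpha$. Any intertwiner $E_\alpha\to E_\beta$ is a linear combination of maps $p_\beta T_\pi s_\alpha$.

Suppose that a string of $\pi$ joins two lower legs. In the free case, some such string joins adjacent legs. In the other cases we can make the two letters adjacent by using $ab=ba$, or by using $abc=cba$, which allows all the permutations preserving the parity of the positions. The quadratic relations then lower the degree, so $p_\beta T_\pi=0$. If a string joins two upper legs, we get in the same way $p_\alpha T_\pi^*=0$, and so $T_\pi s_\alpha=0$.

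In the remaining case $\pi$ is a permutation allowed by the relations of $S$. Then $p_\beta T_\pi=p_\alpha$, so $E_\alpha=E_\beta$, and $p_\beta T_\pi s_\alpha$ is the identity.
\end{proof}

We identify the words giving the same space, and discard those giving $0$. We obtain an index set $\Lambda$, and a multiplicity free orthogonal decomposition $A=\bigoplus_{\alpha\in\Lambda}E_\alpha$. By multiplicity one, the image of $V_\alpha$ in $A$ contains $E_\alpha$. We write $d_\alpha=\dim E_\alpha$ and $E_{\bar\alpha}=E_\alpha^*$.

If $(e_i)$ is an orthonormal basis of $E_\alpha$, the tensors $\sum_ie_i\otimes e_i^*$ and $\sum_ie_i^*\otimes e_i$ are invariant. Since $K$ fixes only the scalars in $A$, we get:
\begin{equation}\label{unit}
\sum_ie_ie_i^*=\sum_ie_i^*e_i=d_\alpha
\end{equation}

\begin{definition}
The zonal algebra $Z\subset A\otimes A^{op}$ is the real span of the elements
$$\phi_\alpha=\frac{1}{d_\alpha}\sum_ie_i\otimes e_i^*$$
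We set $t=\phi_\circ=\sum_iz_i\otimes z_i^*$, and $\varepsilon(a\otimes b)=ab$, so that $\varepsilon(\phi_\alpha)=1$.
\end{definition}

Observe that $\phi_\alpha^*=\phi_{\bar\alpha}$, and that the involution of $Z$ coincides with the flip. We regard any real function on $\Lambda$ as a linear form on $Z$.

\begin{proposition}
The following hold:
\begin{enumerate}
\item $\phi_\alpha\phi_\beta$ is a convex combination of the $\phi_\gamma$ with $E_\gamma\subset E_\alpha E_\beta$. In particular $Z$ is a real $*$-algebra, and $\varepsilon$ is a character.

\item $\phi_\alpha$ is a polynomial of degree at most $|\alpha|$ in $t,t^*$.

\item There is an injective $*$-morphism $j:Z\to A$, with $j(t)=z_1$ and $j(\phi_\alpha)\in E_\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
An invariant tensor $\sum_ff\otimes f^*$ is a positive intertwiner of $A$. By the Schur lemma it is a combination, with strictly positive coefficients, of the $\phi_\gamma$ with $E_\gamma\subset span(f)$. This gives (1). It also shows that the monomial $t^\alpha$ in $t,t^*$ associated to a word $\alpha$ is a positive multiple of $\phi_\alpha$, plus shorter terms, which gives (2).

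For (3), let $\chi$ be the counit of $K$, and set $j(a\otimes b)=\chi(b)a$. The elements $j(\phi_\alpha)\in E_\alpha$ are nonzero, because $\chi$ takes the value $1$ on them.
\end{proof}

Since $O_N\subset K$, the elements of $A$ can be evaluated at $x_\theta=(\cos\theta,\sin\theta,0,\ldots,0)$. Let $P_\alpha$ be the polynomial given by $j(\phi_\alpha)(x_\theta)=P_\alpha(\cos\theta)$. It is obtained from $\phi_\alpha$ by replacing both $t$ and $t^*$ by a real variable.

\begin{definition}
We set $\ell(\alpha)=P_\alpha'(1)$. We let $\omega(\alpha)$ be the number of letters $\circ$ minus the number of letters $\bullet$ in the complex case, and $\omega=0$ in the real case.
\end{definition}

The number $\omega(\alpha)$ is the weight of $E_\alpha$ under $\mathbb T\subset U_N$. We have $\ell(\bar\alpha)=\ell(\alpha)$ and $\omega(\bar\alpha)=-\omega(\alpha)$. Both $\ell,\omega$ are point derivations of $Z$, meaning linear forms satisfying $\mu(xx')=\mu(x)\varepsilon(x')+\varepsilon(x)\mu(x')$. A point derivation is determined by its values at $t,t^*$, so it is a linear combination of $\ell$ and $\omega$.

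We have $P_\alpha(\cos\theta)=d_\alpha^{-1}\sum_ie_i(x_\theta)\overline{e_i(x_0)}$, which is a diagonal coefficient of a unitary representation of $SO_2$. Thus $P_\alpha(\cos\theta)=\sum_{n\geq0}c_n\cos n\theta$, with $c_n\geq0$ and $\sum_nc_n=1$. By differentiating twice at $\theta=0$, we obtain:
\begin{equation}\label{energy}
\ell(\alpha)=\sum_nn^2c_n=\frac{1}{d_\alpha}\sum_i\left|\frac{d}{d\theta}e_i(x_\theta)\Big|_{\theta=0}\right|^2
\end{equation}
Since $1-\cos n\theta\leq n^2(1-\cos\theta)$, we also obtain:
\begin{equation}\label{markov}
1-P_\alpha(s)\leq\ell(\alpha)(1-s),\qquad s\in[-1,1]
\end{equation}

For the complex spheres we will need more precise information.

\begin{proposition}
For $S^{N-1}_\mathbb C$ and $S^{N-1}_{\mathbb C,**}$, each $\alpha\in\Lambda$ has a multidegree $(p_1,q_1,p_2,q_2)\in\mathbb N^4$, of sum $|\alpha|$, with the following properties:
\begin{enumerate}
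\item $\ell(\alpha)=|\alpha|+\frac{2}{N-1}Q(\alpha)$, where $Q(\alpha)=p_1q_1+p_2q_2$.

\item If $\omega(\alpha)=0$, then $p_1=q_1$ and $p_2=q_2$.

\item If $|\alpha|$ is even and $E_\gamma\subset E_\alpha E_\beta$, then the multidegree of $\gamma$ is at most the sum of those of $\alpha,\beta$, componentwise.
\end{enumerate}
\end{proposition}

\begin{proof}
\underline{1. $S^{N-1}_\mathbb C$.} The spaces $E_\alpha$ are the spaces $Y_{p,q}$ of spherical harmonics of bidegree $(p,q)$, and we take $(p,q,0,0)$ as multidegree. For $p\geq q$ the zonal function is $R_{p,q}(t)=t^{p-q}J(2|t|^2-1)/J(1)$, where $J$ is the Jacobi polynomial of degree $q$ and parameters $(N-2,p-q)$, see \cite{fol}. From $J'(1)/J(1)=q(p+N-1)/(2N-2)$ we get (1), and (2,3) are clear.

\underline{2. $S^{N-1}_{\mathbb C,**}$.} We use a form of the $2\times2$ matrix model of \cite{bdu}. Let $(\xi,\zeta)$ be the coordinates on $S^{N-1}_\mathbb C\times S^{N-1}_\mathbb C$. Given a monomial $a$, let $\rho(a)$ be obtained by replacing $z_i,z_i^*$ by $\xi_i,\bar\zeta_i$ at the odd positions, and by $\zeta_i,\bar\xi_i$ at the even positions.

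The pairings of $U_N^{**}$ are exactly those joining $\xi$ with $\bar\xi$, and $\zeta$ with $\bar\zeta$. Hence $U_N^{**}$ and $U_N\times U_N$ have the same fixed vectors in each $V_\alpha$. The Haar integrals are the entries of the projection onto these vectors, so $tr(a)=\int\rho(a)$. When $a,b$ have lengths of the same parity we have $\rho(ab^*)=\rho(a)\overline{\rho(b)}$, and otherwise both sides have integral $0$. Thus $\rho$ extends to an isometry on $A$.

A word $\alpha$ produces all the polynomials in $\xi,\bar\xi,\zeta,\bar\zeta$ of a certain multidegree $(p_1,q_1,p_2,q_2)$. These form the sum of the spaces $Y_{p_1-m,q_1-m}\otimes Y_{p_2-n,q_2-n}$, with $m,n\geq0$, and all summands but the first come from shorter words. Therefore:
$$\rho(E_\alpha)=Y_{p_1,q_1}\otimes Y_{p_2,q_2}$$
Evaluation at $x_\theta$ corresponds to $\xi=\zeta=x_\theta$, so $P_\alpha=R_{p_1,q_1}R_{p_2,q_2}$, which gives (1). If $\omega(\alpha)=p_1-q_1+p_2-q_2$ vanishes then $|\alpha|$ is even, so $p_1+q_2=q_1+p_2$, which gives (2). Finally, (3) follows from $\rho(ab)=\rho(a)\rho(b)$, valid for $a$ of even length.
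\end{proof}

In the free case, recall from \cite{ba1} that the irreducible representations $r_\alpha$ of $U_N^+$ are indexed by the words, with $r_\circ=u$, $r_\bullet=\bar u$, and with fusion rules
$$r_\alpha\otimes r_\beta=\bigoplus_{\alpha=\alpha'\gamma,\ \beta=\bar\gamma\beta'}r_{\alpha'\beta'}$$
where $\bar\gamma$ is obtained by reversing $\gamma$ and exchanging the colors. Each word splits into maximal alternating subwords, which we call its segments. Their number is denoted $n(\alpha)$. We let $\gamma_k,\gamma_k'$ be the alternating words of length $k$ starting with $\circ,\bullet$.

\begin{proposition}
For $S^{N-1}_{\mathbb C,+}$ the following hold:
\begin{enumerate}
\item $\Lambda$ is the set of all words, and $E_\alpha\simeq r_\alpha$.

\item $A$ is presented, as an algebra, by $\sum_iz_iz_i^*=\sum_iz_i^*z_i=1$. The graded algebra $B=\bigoplus_kH_k/H_{k-1}$ is presented by $\sum_iz_iz_i^*=\sum_iz_i^*z_i=0$.

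\item If $\alpha$ has segments $\alpha_1,\ldots,\alpha_n$, then $E_\alpha=E_{\alpha_1}\ldots E_{\alpha_n}$ and $\phi_\alpha=\phi_{\alpha_1}\ldots\phi_{\alpha_n}$.

\item $P_{\gamma_k}=P_{\gamma_k'}$, and with this polynomial denoted $P_k$, and with $\hat t=\left(\begin{smallmatrix}0&t\\ t^*&0\end{smallmatrix}\right)$, the nonzero entries of $P_k(\hat t)$ are $\phi_{\gamma_k}$ and $\phi_{\gamma_k'}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write a contractive matrix as $wC$, with $w$ unitary and $0\leq C\leq1$, and let $C'=\sqrt{1-C^2}$. The block matrix $\left(\begin{smallmatrix}wC&-wC'\\ wC'&wC\end{smallmatrix}\right)\oplus1$ satisfies the relations of $U_N^+$. Thus $z_1$ can be mapped to any contractive matrix, and so the monomials $t^\alpha$ are linearly independent. By counting dimensions, the spaces $E_\alpha$ are all nonzero and distinct. Since $V_\alpha$ is the sum of $r_\alpha$ and of representations indexed by shorter words, $E_\alpha\simeq r_\alpha$ follows by induction.

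(2) The proof of Proposition 1.1 applies as well to the quotient of $V_\alpha$ by the two homogeneous relations, and shows that it is irreducible. This quotient is therefore $E_\alpha$. We obtain the presentation of $B$, and hence that of $A$.

(3) This follows from $r_\alpha=r_{\alpha_1}\otimes\ldots\otimes r_{\alpha_n}$, and from Proposition 1.3 (1).

(4) The components of $V_{\gamma_k}$ are of the form $r_{\gamma_m}$, with $m\leq k$ and $k-m$ even. Thus $\phi_{\gamma_k}$ is a combination of the corresponding monomials $t^{\gamma_m}$. The symmetry $z_i\to z_i^*$ gives the same formula for $\gamma_k'$.
\end{proof}

\begin{theorem}
For all $6$ untwisted spheres we have $\ell(\alpha)\geq|\alpha|$, and $\ell(\circ)=1$.
\end{theorem}

\begin{proof}
The second assertion is clear. For $S^{N-1}_\mathbb C,S^{N-1}_{\mathbb C,**}$ the first one follows from Proposition 1.5. For a real sphere there is one space $E_k$ of each length, and by Proposition 1.3 the $P_k$ are the orthogonal polynomials for the law of $z_1$. For $S^{N-1}_{\mathbb C,+}$, the polynomials in Proposition 1.6 (4) are the orthogonal polynomials for the law of $j(\hat t)$.

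In both cases the law is symmetric, with infinite support contained in $[-1,1]$. The zeros $s_1,\ldots,s_k$ of $P_k$ thus form a symmetric subset of $(-1,1)$, and so:
$$P_k'(1)=\sum_i\frac{1}{1-s_i}=\sum_i\frac{1}{1-s_i^2}\geq k$$
For $S^{N-1}_{\mathbb C,+}$ we conclude by Proposition 1.6 (3), which shows that $\ell$ is additive over the segments.
\end{proof}

\section{Extensions, twisting}

Let $\Phi:C(S)\to C(G)\otimes C(S)$ be an action of a compact quantum group. By \cite{pod}, it restricts to a coaction of $\mathcal O(G)$ on a dense $*$-subalgebra, called the core, which is a sum of finite dimensional invariant subspaces. The action is called faithful when the coefficients of these subspaces generate $\mathcal O(G)$.

\begin{definition}
An extension of $K$ is a compact quantum group $G\supset K$ acting faithfully on $S$, such that the restriction of the action to $K$ is the standard one.
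\end{definition}

The twisted spheres will be treated by the usual cocycle deformation \cite{bbc}, \cite{doi}. All 10 quantum groups contain the group $\Gamma=\mathbb Z_2^N$ of diagonal sign matrices. On its dual, with basis $g_1,\ldots,g_N$, consider the bicharacter given by $\sigma(g_i,g_j)=-1$ for $i>j$, and $\sigma(g_i,g_j)=1$ otherwise. For any $G\supset\Gamma$, the algebra $\mathcal O(G)$ is bigraded by $\widehat\Gamma$. For $x,y$ of bidegrees $(g,h),(g',h')$ we set:
$$x\cdot y=\sigma(g,g')\sigma(h,h')xy,\qquad x^\star=\sigma(g,g)\sigma(h,h)x^*$$
With the same comultiplication and Haar state, this gives a compact quantum group $G^\sigma\supset\Gamma$. A $*$-algebra on which $G$ coacts is graded by $\widehat\Gamma$, and is twisted by $a\cdot b=\sigma(g,g')ab$ and $a^\star=\sigma(g,g)a^*$. The same linear map is then a coaction of $G^\sigma$ on the twisted algebra. These operations are involutive.

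\begin{proposition}
Twisting exchanges the pair $(K,A)$ of a classical or half-liberated sphere with that of its twisted version. In particular $A$ is multiplicity free for all $10$ spheres.
\end{proposition}

\begin{proof}
The variables $u_{ij},u_{ij}^*$ have bidegree $(g_i,g_j)$, and we have $\sigma(g_i,g_i)=1$ and $\sigma(g_i,g_j)\sigma(g_j,g_i)=\tau_{ij}$. Thus the biunitarity relations are unchanged, and the other relations acquire exactly the signs described in the introduction. By involutivity, the two Hopf algebras are twists of each other. On the subalgebra generated by the $u_{i1}$, the factors coming from the column degree are equal to $1$, so this subalgebra is twisted as above.
\end{proof}

We can now describe the combinatorial structure of an extension.

\begin{proposition}
Let $G$ be an extension of $K$. Then its core is $A$, it preserves $tr$, and its Haar state is a trace. Moreover, $\Lambda$ has a partition into finite blocks $I$ such that the spaces
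$$E_I=\bigoplus_{\alpha\in I}E_\alpha$$
are $G$-invariant, irreducible and pairwise inequivalent. The empty word forms a block, and the conjugate of a block is a block.
\end{proposition}

\begin{proof}
The spectral projections of $K$ are continuous, and $A$ is dense, so the spectral subspaces of $K$ in $C(S)$ are the $E_\alpha$. Any finite dimensional $G$-invariant subspace is $K$-invariant, and is therefore a sum of spaces $E_\alpha$. By density of the core, all the $E_\alpha$ appear, so the core is $A$. Decomposing it under $G$ gives the blocks. The $E_I$ are inequivalent already over $K$, and $\mathbb C1$ and the spaces $E_I^*$ are $G$-invariant and irreducible.

The projection onto $\mathbb C1$ along the other blocks is $tr(.)1$, so $tr$ is invariant. Write $\Phi(e_i)=\sum_jv_{ij}\otimes e_j$, with $(e_i)$ an orthonormal basis of $E_I$. From $tr(e_ie_j^*)=tr(e_i^*e_j)=\delta_{ij}$ we get $vv^*=\bar vv^t=1$. Thus both $v,\bar v$ are unitary. By faithfulness $G$ is of Kac type, so its Haar state is a trace.
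\end{proof}

Conversely, a trace-preserving coaction on $A$ extends to $C(S)$, see \cite[section 2]{bsk}. Thus $G\to G^\sigma$ is a bijection between the extensions for a sphere and those for its twist, and it does not change the invariant subspaces.

In the next two sections $S$ is untwisted, and $G$ is a fixed extension. Our goal is to prove that the block of $\circ$ contains only words of length $1$.

\section{Derivations, averaging}

A Hilbert bimodule is a Hilbert space $M$ with commuting bounded unital $*$-representations of $A$ and $A^{op}$. The algebra $Z$ acts on $M$ by $(a\otimes b)m=amb$. By \eqref{unit} and the Cauchy--Schwarz inequality, each $\phi_\alpha$ acts as a contraction.

\begin{definition}
To a derivation $\partial:A\to M$ we associate the maps
$$\lambda_\partial(a\otimes b)=\langle\partial a,\partial(b^*)\rangle,\qquad\eta_\partial(a\otimes b)=\partial(a)b$$
on $Z$. In particular, $\lambda_\partial(\alpha)=d_\alpha^{-1}\sum_i\|\partial e_i\|^2$.
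\end{definition}

No equivariance is required from $\partial$. For instance, let $M=\mathbb C$, with both actions given by evaluation at $x_0$, and let $\partial a$ be the derivative of $a(x_\theta)$ at $\theta=0$. Then \eqref{energy} says that $\lambda_\partial=\ell$.

\begin{lemma}
With $\lambda=\lambda_\partial$ and $\eta=\eta_\partial$, we have, for any $x,x'\in Z$:
\begin{align}
\eta(xx')&=\varepsilon(x')\eta(x)+x\eta(x')\label{cocycle}\\
\lambda(xx')&=\lambda(x)\varepsilon(x')+\varepsilon(x)\lambda(x')-2\,\mathrm{Re}\langle\eta(x^*),\eta(x')\rangle\label{product}
\end{align}
\end{lemma}

\begin{proof}
Write $x=\sum a\otimes b$ and $x'=\sum c\otimes d$, so that $xx'=\sum ac\otimes db$. The first formula is the Leibniz rule. For the second one, we expand $\sum\langle\partial(ac),\partial(b^*d^*)\rangle$ into four sums. Since $\sum cd=\varepsilon(x')$ and $\sum ba=\varepsilon(x)$, two of them are $\lambda(x)\varepsilon(x')$ and $\varepsilon(x)\lambda(x')$. The other two are:
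$$\sum\langle\partial(c)d,a^*\partial(b^*)\rangle,\qquad\sum\langle b\,\partial(a),\partial(d^*)c^*\rangle$$
The involution of $Z$ being the flip, $\sum\partial(d^*)c^*=\eta(x')$. Also, by differentiating the scalars $\sum a^*b^*$ and $\sum ba$, we get $\sum a^*\partial(b^*)=\sum b\,\partial(a)=-\eta(x^*)$. This gives the result.
\end{proof}

Let $d_I=\dim E_I$, and give each block $I$ the probability weights $d_\alpha/d_I$. For a function $\mu$ on $\Lambda$, we denote by $\mathbb E\mu$ the function obtained by averaging $\mu$ on each block.

\begin{proposition}
Given a derivation $\partial:A\to M$, consider $L^2(G)\otimes M$, with both actions of $A$ defined through $\Phi$. Then $\partial^G=(id\otimes\partial)\Phi$ is a derivation into this Hilbert bimodule, and $\lambda_{\partial^G}=\mathbb E\lambda_\partial$.
\end{proposition}

\begin{proof}
The right action is a $*$-representation because the Haar state of $G$ is a trace, and the Leibniz rule is clear. Let $(e_i)$ be an orthonormal basis of $E_I$, adapted to the spaces $E_\alpha$. We have $\partial^Ge_i=\sum_jv_{ij}\otimes\partial e_j$, so the orthogonality relations for $v$ give $\|\partial^Ge_i\|^2=d_I^{-1}\sum_j\|\partial e_j\|^2$, for any $i$.
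\end{proof}

In particular the function $\lambda=\mathbb E\ell$ comes from a derivation, which we denote from now on by $\partial:A\to M$, with cocycle $\eta$. This function is constant on the blocks, it satisfies $\lambda(\bar\alpha)=\lambda(\alpha)$, and by Theorem 1.7 we have $\lambda(\alpha)\geq1$ for any nonempty $\alpha$.

\begin{proposition}
If $S\neq S^{N-1}_{\mathbb C,+}$, then $\lambda(\alpha)=a\big(\ell(\alpha)+b\,\omega(\alpha)^2\big)$ for some constants $a>0$ and $b\geq0$.
\end{proposition}

\begin{proof}
Set $y=(t+t^*)/2$. By Proposition 1.3 (3) the elements $t,t^*$ commute or half-commute, and so $y^2$ is central in $Z$.

\underline{1. $\eta$ vanishes on the $G$-invariants.} The $G$-invariant tensors in $Z$ form a $*$-subalgebra $Z_G$, spanned by the elements $\phi_I=\sum_{\alpha\in I}(d_\alpha/d_I)\phi_\alpha$. On $Z_G$ we have $\lambda=\ell$, which is a point derivation. By applying \eqref{product} to $x^*x$, we get $\eta(x)=0$ for any $x\in Z_G$.

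\underline{2. The range of $\eta$.} Let $M_\pm=\ker(y\mp1)\subset M$. For $m\in M_\pm$ we have
$$\sum_i\|z_im\mp mz_i\|^2+\|z_i^*m\mp mz_i^*\|^2=4\|m\|^2\mp4\langle ym,m\rangle=0$$
so $m$ commutes, respectively anticommutes, with all the $z_i,z_i^*$. In particular $t,t^*$ act on $M_\pm$ as $\pm1$.

Let $I$ be the block of $\circ$, and set $\phi=(\phi_I+\phi_I^*)/2\in Z_G$. This is a convex combination of self-adjoint contractions, in which $y$ has positive weight. Hence any vector fixed by $\phi$ belongs to $M_+$. Now since $y^2$ is central, \eqref{cocycle} gives, for any $x\in Z$:
$$(1-y^2)\eta(x)=(\varepsilon(x)-x)\eta(y^2)$$
With $x=\phi$ we get $\eta(y^2)\in M_+$. The right-hand side then vanishes for any $x$, and so $\eta=\eta_++\eta_-$, where $\eta_\pm$ is a cocycle with values in $M_\pm$.

\underline{3. Computation of $\eta$.} For $m\in M_\pm$, by using $\partial(\sum_iz_i^*z_i)=0$, we have:
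$$\langle\eta(t),m\rangle=\sum_i\langle\partial z_i,mz_i\rangle=\pm\sum_i\langle z_i^*\partial z_i,m\rangle=\mp\langle\eta(t^*),m\rangle$$
Thus $\eta_\pm(t^*)=\mp\eta_\pm(t)$. A cocycle being determined by its values at $t,t^*$, we obtain, with $f=\eta_+(t)$ and $f'=\eta_-(t)/2$:
$$\eta_+(x)=\omega(x)f,\qquad\eta_-(x)=(\varepsilon(x)-x)f'$$
From $\eta_-(\phi)=0$ we get $f'\in M_+\cap M_-=\{0\}$. Hence $\eta(x)=\omega(x)f$.

\underline{4. Conclusion.} The last term in \eqref{product} is now $2\|f\|^2\omega(x)\omega(x')$. Since the weights add under multiplication, the function $\alpha\to\|f\|^2\omega(\alpha)^2$ satisfies the same identity as $\lambda$. The difference is a point derivation with equal values at $t,t^*$, so it is of the form $a\ell$. By evaluating at a nonempty word of weight $0$, we get $a>0$.
\end{proof}

\begin{theorem}
If $S\neq S^{N-1}_{\mathbb C,+}$, then $G$ leaves $V$ invariant.
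\end{theorem}

\begin{proof}
By Proposition 3.4, the function $\mu=\ell+b\omega^2$ is constant on the blocks. Let $I$ be the block of $\circ$. It is enough to prove that its elements have length $1$, because then $V=E_I+E_I^*$. In the real case $\mu=\ell$, and we conclude by Theorem 1.7.

In the complex case, $\mu$ takes on $I$ the value $L=1+b$. If $\beta\in I$ has nonzero weight, then $L\geq|\beta|+b$, and so $|\beta|=1$. Assume, by contradiction, that $I$ contains an element $\alpha$ of weight $0$. Then $\ell(\alpha)=L$ and $|\alpha|\geq2$. Consider $\beta\in I$ and $E_\gamma\subset E_\alpha E_\beta$. By Proposition 1.5 we have two cases:

-- If $\omega(\beta)=0$, then $Q(\gamma)\leq2Q(\alpha)+2Q(\beta)$, so $\mu(\gamma)=\ell(\gamma)\leq4L-|\alpha|-|\beta|\leq4L-4$.

-- If $|\beta|=1$, then $Q(\gamma)\leq2Q(\alpha)$, so $\ell(\gamma)\leq2L-|\alpha|+1$, and $\mu(\gamma)\leq3L-2$.

On the other hand, $E_{\circ\circ}\subset E_\circ E_\circ$, and $\mu(\circ\circ)=2+4b=4L-2$. Let $P$ be the projection onto the sum of the $E_\gamma$ with $\mu(\gamma)=4L-2$. This is a $G$-intertwiner, and hence so is the following map, where $(e_i)$ is an orthonormal basis of $E_I$:
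$$E_I\to A\otimes A,\qquad e\to\sum_iP(ee_i)\otimes e_i^*$$
This map vanishes on $E_\alpha$ but not on $E_\circ$, which contradicts the irreducibility of $E_I$.
\end{proof}

\section{The free complex sphere}

For $S=S^{N-1}_{\mathbb C,+}$ the algebra $Z$ is free on $t,t^*$, and there is no central element to be used. We will compare instead $\lambda$ with $\ell$ along the blocks of the long alternating words.

Let $f,g$ be elements of an $A$-bimodule. By Proposition 1.6 (2), we can define a derivation $D_{f,g}$ by:
$$D_{f,g}(z_i)=fz_i-z_ig,\qquad D_{f,g}(z_i^*)=gz_i^*-z_i^*f$$
If $\alpha$ is alternating, the Leibniz rule telescopes, and we get:
\begin{equation}\label{telescope}
D_{f,g}(e)=f'e-eg',\qquad e\in E_\alpha
\end{equation}
Here $f'$ is $f$ or $g$, according to whether the first letter of $\alpha$ is $\circ$ or $\bullet$, and $g'$ is $g$ or $f$, according to whether the last letter is $\circ$ or $\bullet$. In a Hilbert bimodule, it follows from \eqref{unit} that $\lambda_{D_{f,g}}$ is bounded on the alternating words.

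\begin{lemma}
If $Y$ is a right $A$-module, any derivation $D:A\to A\otimes Y$ is of the form $D_{f,g}$. Here the tensor product is algebraic.
\end{lemma}

\begin{proof}
Set $m_i=Dz_i$ and $m_i'=Dz_i^*$, and assume that these elements belong to $H_k\otimes Y$. By differentiating the two quadratic relations, we see that $\sum_iz_im_i'$ and $\sum_iz_i^*m_i$ belong to $H_k\otimes Y$ too. Their classes in $B_{k+1}\otimes Y$ therefore vanish.

By Proposition 1.6 (2), the kernel of $V\otimes B_k\to B_{k+1}$ consists of the elements $\sum_iz_i\otimes z_i^*b+\sum_iz_i^*\otimes z_ib'$, with $b,b'\in B_{k-1}$. Hence there are $f,g\in H_{k-1}\otimes Y$ such that $m_i'=z_i^*f$ and $m_i=z_ig$, modulo $H_{k-1}\otimes Y$. The derivation $D+D_{f,g}$ then maps $V$ into $H_{k-1}\otimes Y$. We conclude by induction, with $H_{-1}=0$.
\end{proof}

This shows that the block of an alternating word consists mostly of words with few segments:

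\begin{proposition}
There is a constant $C$ such that $(\mathbb En)(\gamma_k)\leq C$ for all $k$.
\end{proposition}

\begin{proof}
Consider the bimodule $A\otimes A\subset L^2(A)\otimes L^2(A)$, with the outer actions, and let $D=D_{f,-f}$, with $f=1\otimes1$. Let $\alpha$ have segments $\alpha_1,\ldots,\alpha_n$, and pick $a_i\in E_{\alpha_i}$. Two consecutive segments meet at equal letters, so \eqref{telescope} gives
$$D(a_1\ldots a_n)=\sum_{i=0}^nc_i\,a_1\ldots a_i\otimes a_{i+1}\ldots a_n$$
with $|c_0|=|c_n|=1$, and $|c_i|=2$ otherwise. The terms are orthogonal, because their left factors belong to distinct spaces $E_{\alpha_1\ldots\alpha_i}$. By averaging over orthonormal bases, and using \eqref{unit}, we get $\lambda_D(\alpha)=4n(\alpha)-2$ for any nonempty $\alpha$.

The derivation $D^G$ takes values in the algebraic tensor product $\mathcal O(G)\otimes A\otimes A$. With the notation $\Phi(a)=a_{(-1)}\otimes a_{(0)}$, consider the following bimodule map:
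$$A\otimes\mathcal O(G)\otimes A\to\mathcal O(G)\otimes A\otimes A,\qquad a\otimes h\otimes b\to a_{(-1)}hb_{(-1)}\otimes a_{(0)}\otimes b_{(0)}$$
It is bijective, with inverse $h\otimes a\otimes b\to a_{(0)}\otimes\kappa^{-1}(a_{(-1)})h\kappa(b_{(-1)})\otimes b_{(0)}$, where $\kappa$ is the antipode. Thus Lemma 4.1 applies to $D^G$, and so $\lambda_{D^G}$ is bounded on the alternating words. By Proposition 3.3 this function equals $4\,\mathbb En-2$ there.
\end{proof}

For a derivation $D$ into a Hilbert bimodule, we set:
$$\|D\|^2=\sum_i\|Dz_i\|^2+\|Dz_i^*\|^2=\lambda_D(t)+\lambda_D(t^*)$$

\begin{lemma}
For any alternating word $\alpha$ we have $\lambda_D(\alpha)\leq\|D\|^2\ell(\alpha)$.
\end{lemma}

\begin{proof}
For a real polynomial $R$, let $\hat\lambda(R)=\sum_{i,j}\lambda_D(R(\hat t)_{ij})$. We have $\hat\lambda(1)=0$ and $\hat\lambda(s)=\|D\|^2$, and by Proposition 1.6 (4) we have $\hat\lambda(P_k)=\lambda_D(\gamma_k)+\lambda_D(\gamma_k')$. According to \eqref{markov}, we can write
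$$P_k(s)=1-\ell(\gamma_k)(1-s)+(1-s)^2r(s)$$
with $r\geq0$ on $[-1,1]$. It remains to prove that $\hat\lambda((1-s)^2r)\leq0$.

Let $x_1=1-t$ and $x_2=1-t^*$, which belong to $\ker\varepsilon$, and let $m=(\eta_D(x_1),\eta_D(x_2))$. By Lemma 3.2 we have:
$$\hat\lambda((1-s)^2r)=\sum_{i,j}\lambda_D\big(x_i^*\,r(\hat t)_{ij}\,x_j\big)=-2\langle m,r(\hat t)m\rangle$$
Since $\hat t$ acts as a self-adjoint contraction, this number is indeed $\leq0$.
\end{proof}

We can now split $\lambda=\mathbb E\ell$ into a drift part and a remainder.

\begin{proposition}
We have $\lambda=a\ell+\lambda'$, with $a\geq0$ and $\lambda'\geq0$, and for any $\delta>0$ there is a constant $C_\delta$ such that:
$$\lambda'(\alpha)\leq\delta\,n(\alpha)\ell(\alpha)+C_\delta\,n(\alpha)^2$$
\end{proposition}

\begin{proof}
The derivations $A\to M$ form a Hilbert space for the above norm, since by Proposition 1.6 (2) they form a closed subspace of $M^{2N}$. Write $\partial=\partial_0+\partial_1$, with $\partial_0$ in the closure of $\{D_{f,g}\}$, and $\partial_1$ orthogonal to it. By differentiating the quadratic relations, we find:
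$$\langle\partial_1,D_{f,g}\rangle=2\langle\eta_{\partial_1}(t),f\rangle+2\langle\eta_{\partial_1}(t^*),g\rangle$$
Thus $\eta_{\partial_1}=0$, and $\partial,\partial_0$ have the same cocycle. By \eqref{product}, with $\lambda_0=\lambda_{\partial_0}$, the difference $\lambda-\lambda_0$ is a point derivation. It is therefore of the form $a\ell+c\omega$, and evaluating at $t+t^*$ gives $2a=\|\partial_1\|^2\geq0$. Since $\lambda(\bar\alpha)=\lambda(\alpha)$, we obtain $\lambda=a\ell+\lambda'$, with:
$$\lambda'(\alpha)=\frac{\lambda_0(\alpha)+\lambda_0(\bar\alpha)}{2}\geq0$$

It is enough to prove the estimate for $\lambda_0$. Choose $f,g$ with $\|\partial_0-D_{f,g}\|^2\leq\delta/2$. By Lemma 4.3 and \eqref{telescope}, for any alternating $\alpha$ we have:
$$\lambda_0(\alpha)\leq2\lambda_{\partial_0-D_{f,g}}(\alpha)+2\lambda_{D_{f,g}}(\alpha)\leq\delta\ell(\alpha)+C_\delta$$
Now let $\alpha$ have segments $\alpha_1,\ldots,\alpha_n$. By Proposition 1.6 (3), the Leibniz rule, the Cauchy--Schwarz inequality and \eqref{unit}, we have $\lambda_0(\alpha)\leq n\sum_i\lambda_0(\alpha_i)$. Since $\ell(\alpha)=\sum_i\ell(\alpha_i)$, this gives the result.
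\end{proof}

\begin{theorem}
For $S=S^{N-1}_{\mathbb C,+}$ as well, $G$ leaves $V$ invariant.
\end{theorem}

\begin{proof}
Let $I_k$ be the block of $\gamma_k$, and let $L_k$ be the value of $\lambda$ on $I_k$, which is also the average of $\ell$ on $I_k$. The words of length at most $R$ lie in finitely many blocks, all finite, so for large $k$ none of them belongs to $I_k$. By Theorem 1.7 we get $L_k\to\infty$.

The average of $\lambda'$ on $I_k$ is $(1-a)L_k$. We estimate it by fixing an integer $m\geq1$, and splitting $I_k$ into two parts. By Proposition 4.2, the words with more than $m$ segments have probability at most $C/m$, and on them we use $\lambda'\leq\lambda=L_k$. On the other words we use Proposition 4.4. We obtain:
$$(1-a)L_k\leq\frac{C}{m}L_k+\delta mL_k+C_\delta m^2$$
We divide by $L_k$, and we let $k\to\infty$, then $\delta\to0$, and then $m\to\infty$. This gives $a\geq1$.

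Thus $\lambda\geq\ell$. These two functions have the same average on each block, so they are equal, and $\ell$ is constant on the blocks. By Theorem 1.7, the block of $\circ$ contains only words of length $1$.
\end{proof}

\section{Maximal quantum groups}

We use the following result of Banica and Skalski \cite[Theorem 2.7]{bsk}. Suppose given an orthogonal decomposition of $A$ into finite dimensional subspaces, one of which is $\mathbb C1$. Then there is a biggest compact quantum group acting faithfully on $S$ and leaving these subspaces invariant. It is called the quantum symmetry group of the decomposition.

Let $\widetilde K$ be the quantum symmetry group of the decomposition into the spaces $H_k\ominus H_{k-1}$. This is an extension of $K$.

\begin{theorem}
For each of the $10$ spheres, every extension of $K$ is a subgroup of $\widetilde K$. Moreover:
\begin{enumerate}
\item For the $5$ real spheres, $\widetilde K=K$.

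\item For $S^{N-1}_{\mathbb C,**}$, $\bar S^{N-1}_{\mathbb C,**}$ and $S^{N-1}_{\mathbb C,+}$, we have $\widetilde K=K\rtimes\mathbb Z_2$.

\item For $S^{N-1}_\mathbb C$ we have $\widetilde K=O_{2N}$. For $\bar S^{N-1}_\mathbb C$ we have $\widetilde K=\bar O_{N,2}$, the subgroup of $O_{2N}^+$ given by the relations
$$v_{ia,jb}v_{kc,ld}=\tau_{ik}\tau_{jl}\,v_{kc,ld}v_{ia,jb}$$
where $i,j,k,l\in\{1,\ldots,N\}$ and $a,b,c,d\in\{1,2\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorems 3.5 and 4.5, and by twisting, any extension leaves $V$ invariant, and hence each $H_k$. Since it preserves $tr$, it leaves each $H_k\ominus H_{k-1}$ invariant too, so it is contained in $\widetilde K$. In order to identify $\widetilde K$, we use \cite[Theorem 5.7]{ba2}.

(1) Here $V=span(z_i)$, so that theorem applies directly.

(2) The multiplication $V\otimes V\to A$ has an image of dimension $2N^2+2(N^2-1)+1$, by the descriptions of the spaces $E_\alpha$ in section 1, and by twisting. Its kernel is therefore the line spanned by $\sum_iz_i\otimes z_i^*-z_i^*\otimes z_i$, and this line is $\widetilde K$-invariant.

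Let $v$ be the corepresentation of $\widetilde K$ in the basis $z_1,\ldots,z_N,z_1^*,\ldots,z_N^*$, and let $J=diag(1_N,-1_N)$. We obtain $v^tJ\bar v=cJ$, for a certain group-like unitary $c$. Since $\bar v$ is unitary, this reads $v_{kl}^*c=J_kJ_lv_{kl}^*$. The involution permutes the entries of $v$ and preserves the signs $J_kJ_l$, so we have as well $v_{kl}c=J_kJ_lv_{kl}$. It follows that $c^2=1$, so $c=c^*$, and by taking adjoints we see that $c$ is central.

On the subgroup defined by $c=1$ the matrix $v$ is block diagonal, so this subgroup leaves $span(z_i)$ invariant, and is equal to $K$. The automorphism $u_{ij}\to u_{ij}^*$ of $\mathcal O(K)$ restricts to the conjugation $z_i\to z_i^*$, which is a point of $\widetilde K$ where $c=-1$. Translation by this point exchanges the two summands of $\mathcal O(\widetilde K)$ cut by $c$. Hence $\widetilde K=K\rtimes\mathbb Z_2$.

(3) The first assertion follows from (1), applied to $S^{2N-1}_\mathbb R=S^{N-1}_\mathbb C$. Twisting maps the biggest extension to the biggest extension. The real and imaginary parts of $z_i$ both have degree $g_i$, so the twist of $O_{2N}$ is given by the relations in the statement.
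\end{proof}

Only the core of the action was used. The theorem thus holds as well for actions on the von Neumann algebra $L^\infty(S)$, where the proof of Proposition 2.3 applies with weak density in place of norm density.

Consider now a self-adjoint operator $D$ on $L^2(A,tr)$, with compact resolvent, and commuting with $K$. Its eigenspaces are finite sums of spaces $E_\alpha$. After splitting off $\mathbb C1$, they form a decomposition as above. Following \cite[section 6]{ba2}, we define the quantum isometry group $G^+(S,D)$ as the quantum symmetry group of this decomposition.

\begin{theorem}
For each of the $10$ spheres, the following hold:
\begin{enumerate}
\item Let $W$ be a finite dimensional $K$-invariant subspace generating $A$ as a $*$-algebra. If $G$ acts faithfully on $S$, preserves $tr$ and leaves $W$ invariant, then $G\subset\widetilde K$.

\item For any $D$ as above, $K\subset G^+(S,D)\subset\widetilde K$. In the real case, $G^+(S,D)=K$.

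\item For the operators of \cite[Definition 6.6]{ba2}, whose eigenspaces are the $H_k\ominus H_{k-1}$, the quantum isometry group is the one computed in Theorem 5.1.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), let $W_k=(\mathbb C1+W+W^*)^k$. The spaces $W_k\ominus W_{k-1}$ form a decomposition of $A$ which is invariant under both $G$ and $K$. Its quantum symmetry group is thus an extension of $K$ containing $G$, and Theorem 5.1 applies. In (2), $G^+(S,D)$ is itself an extension of $K$. Finally, (3) is the definition of $\widetilde K$.
\end{proof}

\section{Further results, conclusion}

We first show that maximality cannot be upgraded to universality.

\begin{proposition}
On each of the $10$ spheres there is a conjugate of the standard action which is not contained in any extension of $K$. In particular, there is no biggest compact quantum group acting on $S$.
\end{proposition}

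\begin{proof}
There is a continuous one-parameter group $(\theta_s)$ of automorphisms of $C(S)$ which does not preserve $V$. For the classical spheres we take a nonlinear flow. For the other spheres we take the conjugation by $e^{isa}$, with $a\in V$ self-adjoint and not central. Indeed, $[a,V]$ is then a nonzero space of even elements, so it is not contained in $V$.

If the conjugate of the standard action by $\theta_s$ lies in an extension of $K$, then it leaves $V$ invariant, by Theorem 5.1. This means that $\theta_{-s}(V)$ is $K$-invariant, so it is a sum of spaces $E_\alpha$. For small $s$, this forces $\theta_{-s}(V)=V$ by continuity. Since this equality fails for arbitrarily small values of $s$, we obtain the result.
\end{proof}

The assumption that $G$ contains $K$ cannot be replaced, in general, by the assumption that the action is polynomial:

\begin{proposition}
The sphere $\bar S^{N-1}_\mathbb R$ has a trace-preserving action of $\mathbb Z_2$ which leaves $A$ invariant, but not $V$.
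\end{proposition}

\begin{proof}
By anticommutation, $w=\sum_iz_i$ is a self-adjoint unitary, and conjugation by $w$ gives $wz_1w=2z_1^2w-z_1$. The component of degree $g_2$ of this element is $2z_1^2z_2$. It is not a multiple of $z_2$, as one sees by untwisting.
\end{proof}

Theorem 5.1 also depends on the geometry of the 10 spheres, and not only on their homogeneity. Among the 18 spheres proposed in \cite{ba2} is $\mathbb TS^{N-1}_\mathbb R$, whose affine quantum isometry group is $\mathbb TO_N$, see \cite{ba3}. At $N=2$, the variables $w_\pm=z_1\pm iz_2$ identify this sphere with $\mathbb T^2$, and $\mathbb TO_2$ with $\mathbb T^2\rtimes S_2$. This group is contained in $\mathbb T^2\rtimes S_3$, where $S_3$ permutes $w_+,w_-,(w_+w_-)^{-1}$, and this bigger group does not leave $V$ invariant.

Two questions are left by the above results. The first is to extend Theorem 5.1 to the 8 additional spheres of \cite{ba2}, for $N\geq3$. The second is whether, for the 9 spheres other than $\bar S^{N-1}_\mathbb R$, every compact quantum group action preserving $A$ leaves $V$ invariant. For the classical real sphere, this contains the question on polynomial automorphisms raised by Totaro in \cite{tot}. Our method, which relies on the harmonic decomposition under $K$, does not decide it.

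\begin{thebibliography}{99}

\bibitem{ba1}T. Banica, Le groupe quantique compact libre $U(n)$, {\em Comm. Math. Phys.} {\bf 190} (1997), 143--172.

\bibitem{ba2}T. Banica, Liberations and twists of real and complex spheres, {\em J. Geom. Phys.} {\bf 96} (2015), 1--25. Numbering as in arXiv:1412.7478.

\bibitem{ba3}T. Banica, Half-liberated manifolds, and their quantum isometries, arXiv:1505.00646.

\bibitem{bbi}T. Banica and J. Bichon, Complex analogues of the half-classical geometry, arXiv:1703.03970.

\bibitem{bbc}T. Banica, J. Bichon and B. Collins, The hyperoctahedral quantum group, {\em J. Ramanujan Math. Soc.} {\bf 22} (2007), 345--384.

\bibitem{bgo}T. Banica and D. Goswami, Quantum isometries and noncommutative spheres, {\em Comm. Math. Phys.} {\bf 298} (2010), 343--356.

\bibitem{bsk}T. Banica and A. Skalski, Quantum symmetry groups of $C^*$-algebras equipped with orthogonal filtrations, {\em Proc. Lond. Math. Soc.} {\bf 106} (2013), 980--1004.

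\bibitem{bdu}J. Bichon and M. Dubois-Violette, Half-commutative orthogonal Hopf algebras, {\em Pacific J. Math.} {\bf 263} (2013), 13--28.

\bibitem{dfw}B. Das, U. Franz and X. Wang, Invariant Markov semigroups on quantum homogeneous spaces, arXiv:1901.00791.

\bibitem{doi}Y. Doi, Braided bialgebras and quadratic bialgebras, {\em Comm. Algebra} {\bf 21} (1993), 1731--1749.

\bibitem{fol}G.B. Folland, Spherical harmonic expansion of the Poisson--Szeg\H{o} kernel for the ball, {\em Proc. Amer. Math. Soc.} {\bf 47} (1975), 401--408.

\bibitem{gos}D. Goswami, Non-existence of genuine (compact) quantum symmetries of compact, connected smooth manifolds, {\em Adv. Math.} {\bf 369} (2020), 107181.

\bibitem{gjo}D. Goswami and S. Joardar, An averaging trick for smooth actions of compact quantum groups on manifolds, arXiv:1503.05357.

\bibitem{msa}D. Montgomery and H. Samelson, Transformation groups of spheres, {\em Ann. of Math.} {\bf 44} (1943), 454--470.

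\bibitem{pod}P. Podle\'s, Symmetries of quantum spaces. Subgroups and quotient spaces of quantum $SU(2)$ and $SO(3)$ groups, {\em Comm. Math. Phys.} {\bf 170} (1995), 1--20.

\bibitem{sch}M. Sch\"urmann, White noise on bialgebras, Lecture Notes in Math. {\bf 1544}, Springer (1993).

\bibitem{tot}B. Totaro, The automorphism group of an affine quadric, {\em Math. Proc. Cambridge Philos. Soc.} {\bf 143} (2007), 1--8.

\bibitem{swa}S. Wang, Quantum symmetries on noncommutative complex spheres with partial commutation relations, arXiv:1807.03080.

\end{thebibliography}

\end{document}
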